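\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Ort}{\mathrm{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A short proof of the embedding theorem for manifolds with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Conti's abstract embedding theorem for special geometries modelled on a differential graded algebra, in arbitrary codimension. Cartan-K\"ahler theory is not used. We prescribe some components of the torsion by the Cauchy-Kovalevskaya theorem, and show that the whole torsion vanishes by examining a single Taylor coefficient.
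\end{abstract}

\maketitle

A submanifold of a manifold with special holonomy inherits differential forms that satisfy first order equations, and in many cases every real analytic solution of these equations arises in this way. Bryant \cite{Bryant:Calibrated} proved results of this kind for special Lagrangian and coassociative submanifolds. For hypersurfaces, the question is whether certain evolution equations can be solved \cite{Hitchin,ContiSalamon}; for data that are only smooth, the answer can be negative \cite{Bryant:NonEmbedding}.

Conti \cite{Conti} placed this problem in a general framework. In his abstract embedding theorem the ambient geometry is described by a differential graded algebra of forms on $\R^n$, so that torsion is allowed, and the codimension is arbitrary. The proof adds one dimension at a time, enlarging the structure group as it goes. Each step requires an extension lemma for integral elements, Cartan's test to establish regularity, a quotient of the frame bundle, an invariant restraining manifold, and finally the Cartan-K\"ahler theorem.

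Other methods are available for particular geometries in codimension one. Stock \cite{Stock} treats the holonomy groups $\mathrm{SU}(3)$, $\mathrm{G}_2$ and $\mathrm{Spin}(7)$ by gauge deformations. Ammann, Moroianu and Moroianu \cite{AMM} treat parallel spinors by first constructing a Ricci-flat metric; for Killing spinors see \cite{ContiSegnan}. For the general statement, we know of no earlier proof other than the original one.

\smallskip
In this paper we prove the full statement (Theorem~\ref{thm:main}), quoting only the Cauchy-Kovalevskaya theorem. The hypothesis says that a triangular linear map $(\Phi_1,\dotsc,\Phi_n)$, defined on the space of possible torsions, is injective (Lemma~\ref{lemma:triangular}). We deform the product structure near the given manifold so that, for each added dimension $j$, the torsion is annihilated by $\Phi_j$ along a $j$-dimensional slice (Lemma~\ref{lemma:existence}). The first nonzero Taylor coefficient of the torsion would then be annihilated by every $\Phi_j$, so there is no such coefficient.

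The saving comes from the fact that the maps $\Phi_j$ are fixed in advance, and the remaining equations are checked only once, along the initial manifold. Thus we never have to show that an intermediate slice is an integral manifold, or that any rank is locally constant. None of the five ingredients listed above is needed, nor is the auxiliary linear Cauchy problem in the usual proof of the Cartan-K\"ahler theorem.

The individual devices have precedents. Solving successive Cauchy problems along a flag is the method of Cartan and K\"ahler, and Lemma~\ref{lemma:triangular} is a form of the count behind Cartan's inequality (see \cite[Chapter III]{BCGGG}). The description of polar equations by restricting invariant forms is Bryant's \cite{Bryant:Holonomy,Bryant:Calibrated}. Ordering Taylor coefficients by a monomial order goes back to Riquier \cite{Riquier} and Janet (see \cite{Seiler}). In codimension one, Stock \cite{Stock} already takes a gauge transformation as the unknown and verifies compatibility conditions on its Taylor series.

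\section{Stable forms and calibrated submanifolds}
\label{sec:stable}
We begin with a special case that can be stated without preparation. Throughout the paper, $T=\R^n$ has its standard metric, $G\subset\Ort(T)$ is a compact group, and analytic means real analytic.

A form $\rho\in\Lambda^qT^*$, $q\geq1$, is \emph{stable} if its $\mathrm{GL}(T)$-orbit is open \cite{Hitchin}. Scale $\rho$ so that its largest value on an orthonormal $q$-tuple is one. If $G$ fixes $\rho$, every $G$-structure carries a corresponding $q$-form. When that form is closed, a submanifold on which it restricts to the Riemannian volume form is called \emph{calibrated}.

\begin{theorem}
\label{thm:stable}
Let $\rho\in\Lambda^qT^*$ be stable, $G$-invariant and scaled as above. Let $N$ be an analytic Riemannian $q$-manifold with a global analytic orthonormal frame. Then $N$ is isometric to a calibrated submanifold of an $n$-manifold with a $G$-structure whose associated $q$-form is closed.
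\end{theorem}

The $3$-form on $\R^8$ fixed by $\mathrm{PSU}(3)$ and its Hodge dual give the two theorems of \cite[Section 1]{Conti}, whose hypotheses on $N$ serve to produce the analytic frame. As in that paper, the result is a corollary of the abstract theorem; we derive it at the end of Section~\ref{sec:embedding}.

\section{Differential graded algebras and ordinary flags}
\label{sec:algebra}
In this section we recall the setting of \cite{Conti} and express its main hypothesis as the injectivity of a linear map.

Let $A\subset(\Lambda^*T^*)^G$ be a graded subalgebra, and let $f$ be a \emph{differential operator} on $A$, that is, a derivation of degree one with $f^2=0$. For a subspace $V\subset T$ put
\[\F(V)=\Hom(A,\Lambda^*V^*),\]
with the induced inner product, and let $\phi\in\F(T)$ be the inclusion. We regard elements of $\F(V)$ as $A^*$-valued forms on $V$, and use $A^*$-valued forms on manifolds in the same way. Restriction, pull-back, contraction, wedging with an ordinary form and $d$ all commute with the operation $\sigma\mapsto\sigma\circ f$.

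Since $\phi$ is $G$-invariant, a $G$-structure $P_G$ determines an $A^*$-valued form $\psi$ on its base, which equals $\phi$ in every frame of $P_G$. The structure is an \emph{integral of $\I_{A,f}$} if the form
\begin{equation}
\label{eqn:torsion}
\tau=d\psi-\psi\circ f
\end{equation}
is zero. We call $\tau$ the \emph{torsion} of $P_G$ relative to $f$.

An element $X\in\gl(T)$ acts on forms by the derivation $X\cdot\alpha=\frac{d}{ds}\big|_{s=0}(1+sX)^*\alpha$. Set
\begin{align*}
S(V)&=\{(X\cdot\phi)|_V \mid X\in\gl(T)\}\subset\F(V),\\
\D&=\operatorname{Span}\{\xi\wedge (X\cdot\phi)\mid \xi\in T^*,\ X\in\gl(T)\}\subset\F(T).
\end{align*}
The operators $\alpha\mapsto\xi\wedge(X\cdot\alpha)$ are derivations of degree one, and their restrictions to $T^*$ span $\Hom(T^*,\Lambda^2T^*)$. Hence $\D$ consists exactly of the restrictions to $A$ of the degree one derivations of $\Lambda^*T^*$.

\begin{definition}
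\label{dfn:ordinary}
A flag $0=W_0\subsetneq\dotsb\subsetneq W_n=T$ is \emph{$\I_A$-ordinary} if
\begin{equation}
\label{eqn:ordinary}
\dim S(W_0)+\dotsb+\dim S(W_{n-1})=\dim\D.
\end{equation}
A subspace that belongs to such a flag is \emph{relatively admissible}.
\end{definition}

\begin{remark}
This is the condition written $\sum_{j<n} c(W_j)=\operatorname{codim}Z_0$ in \cite[Section 2]{Conti}. There $\I_{A,f}$ is the ideal on the frame bundle generated by the forms $d\theta^*\alpha-\theta^*f(\alpha)$, $\alpha\in A$, where $\theta$ is the tautological form.

The space $Z_0$ consists of those $\sum e^i\otimes X_i\in T^*\otimes\gl(T)$ for which the substitution $d\theta=-\sum\theta^i\wedge X_i\theta$ annihilates every $d\theta^*\alpha$. This means $\sum e^i\wedge(X_i\cdot\phi)=0$, so $\operatorname{codim}Z_0=\dim\D$.

The number $c(V)$ is the rank of the polar equations of the subspace lying over $V$ in a transverse $n$-dimensional integral element $E$. These equations vanish on $E$, so their rank can be computed on the vertical space $\gl(T)$. Contracting a generator with the vertical vector $X$ gives $-\theta^*(X\cdot\alpha)$. The equations therefore read $(X\cdot\phi)|_V=0$, and $c(V)=\dim S(V)$.
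\end{remark}

Given a flag, choose an orthonormal basis of $T$ such that $e_1,\dotsc,e_j$ span $W_j$ for each $j$. For $1\leq j\leq n$ write $S_j=S(W_{j-1})$, let $\pi_j\colon\F(W_{j-1})\to S_j$ be the orthogonal projection, and define
\[\Phi_j\colon\F(T)\to S_j,\qquad \Phi_j(\sigma)=\pi_j\bigl((e_j\hook\sigma)|_{W_{j-1}}\bigr).\]
Observe that $\Phi_j(\sigma)$ depends only on $\sigma|_{W_j}$.

\begin{lemma}
\label{lemma:triangular}
If the flag is $\I_A$-ordinary, the map
\[(\Phi_1,\dotsc,\Phi_n)\colon\D\to S_1\oplus\dotsb\oplus S_n\]
is injective.
\end{lemma}
\begin{proof}
The element $\sigma=e^j\wedge(X\cdot\phi)$ of $\D$ vanishes on $W_{j-1}$, so $\Phi_i(\sigma)=0$ for $i<j$. Moreover $\Phi_j(\sigma)=(X\cdot\phi)|_{W_{j-1}}$, which ranges over all of $S_j$ as $X$ varies. By triangularity the map is surjective, and by \eqref{eqn:ordinary} its source and target have equal dimension.
\end{proof}

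\section{The abstract embedding theorem}
\label{sec:embedding}
In this section we construct the ambient structure and prove that its torsion is zero. The only existence result we use is the Cauchy-Kovalevskaya theorem \cite[Chapter III, Theorem 2.1]{BCGGG}: if $\Psi$ is analytic near $(y_0,0,0,0)$, the problem
\[\frac{\partial v}{\partial t}=\Psi\Bigl(y,t,v,\frac{\partial v}{\partial y}\Bigr),\qquad v(y,0)=0,\]
for a vector-valued function of $(y,t)\in\R^m\times\R$, has exactly one germ of analytic solution at $(y_0,0)$.

Fix a flag and a basis as above. Let $W=W_k$, let $H=G\cap\Ort(W)$ be the subgroup of $G$ that fixes $W^\perp$ pointwise, and let $p\colon A\to\Lambda^*W^*$ be the restriction. Assume that $f$ extends to a degree one derivation $\tilde f$ of $\Lambda^*T^*$. Assume also that $\ker p\subset\ker(p\circ f)$, so that $f_W\circ p=p\circ f$ defines a differential operator $f_W$ on $p(A)$. Finally, let $N$ be an analytic $k$-manifold with an analytic $H$-structure $P_H$ that is an integral of $\I_{p(A),f_W}$.

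\begin{definition}
Let $P_G$ be a $G$-structure on a manifold $M$ containing $N$ as an embedded submanifold. The pair $(N,P_H)$ is \emph{embedded in $(M,P_G)$ with type $W\subset T$} if $P_G|_N$ has a principal $H$-subbundle that is mapped isomorphically onto $P_H$ by $u\mapsto u|_W$. Here frames are viewed as linear maps $u\colon T\to T_xM$.
\end{definition}

Let $\hat M=N\times\R^{n-k}$, with coordinates $t=(t_{k+1},\dotsc,t_n)$ on the second factor, and consider the slices
\[M_j=\{t_{j+1}=\dotsb=t_n=0\},\qquad N=M_k\subset\dotsb\subset M_n=\hat M.\]
Completing the frames of $P_H$ by $e_j\mapsto\partial/\partial t_j$, $j>k$, gives an $H$-structure $Q$ on $\hat M$, invariant under translations in $t$.

The group $H$ acts orthogonally and fixes $\phi,e_{k+1},\dotsc,e_n$. Hence it preserves $\D$ and $W_k,\dotsc,W_n$, as well as $S_j$, $\pi_j$ and $\Phi_j$ for $j>k$. Through $Q$, all these objects define analytic forms, bundles and bundle maps on $\hat M$. They are translation invariant, and we denote them by the same symbols. In particular, $W_j$ is the tangent bundle of $M_j$ at points of $M_j$.

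By a \emph{deformation} we mean an analytic field $g$ of automorphisms of $T\hat M$, defined near $N$ and equal to the identity at points of $N$. It determines a $G$-structure
\[P_g=(g^{-1}Q)\cdot G,\]
whose associated form is $\psi=g^*\phi$. Since $P_g$ contains $Q|_N$, the pair $(N,P_H)$ is embedded in it with type $W\subset T$. We have to choose $g$ so that the torsion of $P_g$ vanishes.

\begin{lemma}
\label{lemma:torsion}
For every deformation $g$, the torsion $\tau$ of $P_g$ has the following properties:
\begin{itemize}
\item[(a)] $(g^{-1})^*\tau$ is a section of $\D$;
\item[(b)] $d\tau=-\tau\circ f$;
\item[(c)] the pull-back of $\tau$ to $N$ is zero.
\end{itemize}
\end{lemma}
\begin{proof}
Take a local section $u$ of $Q$ and the coframe $\theta=u^{-1}g$. At a given point there is a degree one derivation $D$ of $\Lambda^*T^*$ such that $d(\theta^*\alpha)=\theta^*(D\alpha)$ for $\alpha\in T^*$, and hence for all $\alpha\in\Lambda^*T^*$ by the Leibniz rule. At that point $\tau=\theta^*\bigl((D-\tilde f)|_A\bigr)$, which proves (a).

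By \eqref{eqn:torsion} and $f^2=0$ we have $d\tau=-d\psi\circ f=-\tau\circ f$, which is (b).

The pull-back of $\psi(\alpha)$ to $N$ is the form that $P_H$ associates to $p(\alpha)$. Since $p\circ f=f_W\circ p$, (c) is the assumption that $P_H$ is an integral.
\end{proof}

\begin{lemma}
\label{lemma:existence}
There is a deformation $g$ whose torsion satisfies, near $N$,
\begin{equation}
\label{eqn:slices}
\Phi_j(\tau)=0\quad\text{at the points of }M_j,\qquad k<j\leq n.
\end{equation}
\end{lemma}
\begin{proof}
The $j$-th equation involves only the pull-back of $\tau$ to $M_j$, and so only the values $g_j$ of $g$ at points of $M_j$. We construct the $g_j$ in turn, starting from $g_k=1$.

The surjection $\gl(T)\to S_j$, $X\mapsto(X\cdot\phi)|_{W_{j-1}}$, has an $H$-equivariant right inverse $R_j$, namely the one with image orthogonal to the kernel. Extend $g_{j-1}$ to be independent of $t_j$, and put
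\[g_j=g_{j-1}+R_jv,\]
where the unknown $v$ is a section of $S_j$ over $M_j$ that vanishes at $t_j=0$. Write the pull-back of $g_j^*\phi$ to $M_j$ as $\beta+dt_j\wedge\gamma$, with $\beta$ and $\gamma$ free of $dt_j$. If $d'$ is the exterior derivative at constant $t_j$, the $j$-th equation is
\begin{equation}
\label{eqn:evolution}
\pi_j\Bigl(\frac{\partial\beta}{\partial t_j}\Bigr)=\pi_j(d'\gamma+\gamma\circ f).
\end{equation}

In a translation invariant local frame of $Q$, both $\beta$ and $\gamma$ are polynomials in $g_j$. So the right-hand side of \eqref{eqn:evolution} is an analytic function of the point, of $v$, and of the first derivatives of $v$ at constant $t_j$. By the chain rule, the left-hand side is $B(g_j)\,\partial v/\partial t_j$, where $B$ is a polynomial with values in $\operatorname{End}(S_j)$ and
\[B(1)s=\pi_j\bigl(((R_js)\cdot\phi)|_{W_{j-1}}\bigr)=s.\]
As $g_{j-1}=1$ on $N$, we can invert $B(g_j)$ near $N$ for small $v$. The Cauchy-Kovalevskaya theorem then gives analytic solutions on sets $U\times(-\varepsilon_U,\varepsilon_U)$, where the open sets $U\subset M_{j-1}$ cover $N$.

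Equation \eqref{eqn:evolution} does not depend on the local frame. By uniqueness, any two of these solutions agree near $t_j=0$, and hence on their whole common domain, by analyticity in $t_j$. They therefore define $g_j$ on a neighbourhood of $N$ in $M_j$. Finally, $g=g_n$ is the identity on $N$, so it is invertible near $N$.
\end{proof}

\begin{theorem}[Conti's Abstract Embedding Theorem]
\label{thm:main}
Let $G\subset\Ort(T)$ be compact, let $A\subset(\Lambda^*T^*)^G$ be a graded subalgebra, and let $f$ be a differential operator on $A$ that extends to a degree one derivation of $\Lambda^*T^*$. Suppose that $W\subset T$ is relatively admissible and that $\ker p\subset\ker(p\circ f)$, and put $H=G\cap\Ort(W)$. If $N$ is an analytic manifold with $\dim N=\dim W$, and $P_H$ is an analytic $H$-structure on $N$ that is an integral of $\I_{p(A),f_W}$, then $(N,P_H)$ embeds with type $W\subset T$ in an analytic pair $(M,P_G)$ such that $P_G$ is an integral of $\I_{A,f}$.
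\end{theorem}
\begin{proof}
Choose an $\I_A$-ordinary flag with $W_k=W$, take $g$ from Lemma~\ref{lemma:existence}, and let $\tau$ be the torsion of $P_g$. Consider its Taylor series in $t$,
\[\tau=\sum_a t^a\tau_a,\qquad a=(a_{k+1},\dotsc,a_n),\]
where each $\tau_a$ is a translation invariant $A^*$-valued form on $\hat M$, possibly involving the $dt_j$. It suffices to prove that every $\tau_a$ is zero. Indeed, $\tau$ then vanishes on a neighbourhood $M$ of $N$ by analyticity, and we can take $P_G=P_g|_M$.

Suppose otherwise. Order the multi-indices lexicographically, comparing $a_n$ first, then $a_{n-1}$, and so on. This is a well-ordering, so there is a least $a$ such that $\tau_a$ is not identically zero. Let $i$ be the largest index with $a_i>0$; if $a=0$, let $i=k+1$. We make three observations.

\smallskip
(\emph{i}) \emph{$\tau_a$ is a section of $\D$.} Every proper divisor of $t^a$ precedes $t^a$, and $g=1$ at $t=0$. So $\tau_a$ is also the coefficient of $t^a$ in $(g^{-1})^*\tau$, which is a section of the translation invariant bundle $\D$ by Lemma~\ref{lemma:torsion}(a).

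\smallskip
(\emph{ii}) \emph{$\Phi_j(\tau_a)=0$ for $j\geq i$.} For these $j$, the monomial $t^a$ does not involve $t_{j+1},\dotsc,t_n$. Since $\Phi_j$ is independent of $t$, the coefficient of $t^a$ in the $j$-th equation \eqref{eqn:slices} is $\Phi_j(\tau_a)$.

\smallskip
(\emph{iii}) \emph{$\tau_a$ restricts to zero on $W_{i-1}$.} If $a=0$, this is Lemma~\ref{lemma:torsion}(c). Otherwise put $b=a-\epsilon_i$, where $\epsilon_l$ denotes the multi-index of the monomial $t_l$. The coefficient of $t^b$ in Lemma~\ref{lemma:torsion}(b) gives
\[\sum_{l=k+1}^n(b_l+1)\,dt_l\wedge\tau_{b+\epsilon_l}=-d\tau_b-\tau_b\circ f.\]
The right-hand side is zero because $b<a$. The terms with $l<i$ are zero because $b+\epsilon_l<a$. The terms with $l>i$ restrict to zero on $W_i$, because $dt_l$ does. What remains is $a_i\,(dt_i\wedge\tau_a)|_{W_i}=0$, which proves the claim.

\smallskip
Now read $\tau_a$ in any frame of $Q$. It lies in $\D$ by (\emph{i}), and it is annihilated by $\Phi_j$ for $j\geq i$ by (\emph{ii}) and for $j<i$ by (\emph{iii}). Lemma~\ref{lemma:triangular} gives $\tau_a=0$, a contradiction.
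\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $A$ be generated by $\rho$, and let $f=0$. Evaluation at $\rho$ gives maps $S(V)\to\Lambda^qV^*$ and $\D\to\Lambda^{q+1}T^*$, which are injective by the Leibniz rule and surjective by stability. Since
\[\sum_{j=0}^{n-1}\binom jq=\binom n{q+1},\]
every flag is $\I_A$-ordinary, as observed in \cite{Conti}. Let $W$ be spanned by an orthonormal $q$-tuple on which $\rho$ equals one. The given frame on $N$ generates an analytic $H$-structure, which is an integral because all $q$-forms on $N$ are closed. The embedding provided by Theorem~\ref{thm:main} has type $W\subset T$, so it is isometric and calibrated.
\end{proof}

\begin{remark}
The definition of relative admissibility in \cite[Section 3]{Conti} is printed with the system $\I^G$ of the full algebra $(\Lambda^*T^*)^G$. For a proper subalgebra $A$, the proof and the applications there use $\I_A$, as we do, and this reading is necessary.

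To see this, let $G=\mathrm{U}(4)$ act on $\R^8$. The invariant forms are generated by the stable form $\omega=e^{12}+e^{34}+e^{56}+e^{78}$, so every flag is $\I^G$-ordinary. Let $A$ be generated by $\omega^2$, let $f=0$, and let $W$ be spanned by $e_1,e_2,e_3$. Every analytic coframe $\theta^1,\theta^2,\theta^3$ on $\R^3$ then defines an integral of $\I_{p(A),f_W}$. But in dimension eight $d(\omega^2)=0$ implies $d\omega=0$, so no embedding exists unless $\theta^1\wedge\theta^2$ is closed.
\end{remark}

\end{document}
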